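\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=1.22in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{thm}[de]{Theorem}
\newtheorem*{introhomotopy}{Theorem \ref{thm:homotopy}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prin}{Prin}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the classification of smooth principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu proved that, for every diffeological group $G$, a smooth
version of Milnor's bundle $EG \to BG$ classifies the $D$-numerable principal
$G$-bundles over every diffeological space.
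We give a short, self-contained proof of this theorem.
The hard step, homotopy invariance of pullbacks, is done by pushing points
along a homotopy one chart at a time, using the flows of scalar differential
equations. This needs neither trivializations over strips nor a smooth
substitute for the minimum of a function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Numerable principal bundles for a topological group are classified by homotopy
classes of maps into Milnor's classifying space~\cite{Mi,Do}.
Christensen and Wu~\cite{CW} established the smooth counterpart, in which the
group and the base are arbitrary diffeological spaces.
Most of the effort in their proof goes into the following statement, which is
\cite[Corollary~4.14]{CW}.

\begin{introhomotopy}
Let $p : E \to Y$ be a $D$-numerable principal $G$-bundle, and let
$f_0, f_1 : B \to Y$ be smoothly homotopic. Then $f_0^*E \cong f_1^*E$.
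\end{introhomotopy}

The traditional way to prove such a result is to cut $[0,1]$ into short
intervals, glue charts to trivialize the bundle over strips $V \times [0,1]$,
and build a partition of unity on $B$ subordinate to the sets $V$.
That partition of unity involves minima of functions over intervals, and these
are not smooth in the parameters. In~\cite{CW} the minimum is replaced by a
functional on $C^\infty(\R,\R^{\geq 0})$, whose smoothness takes an appendix of
estimates to prove.

Our proof does not use strips. Let $H : B \times \R \to Y$ be a homotopy that is
stationary for $t \geq 1$, and let $\rho$ belong to a partition of unity
subordinate to a trivializing cover of $Y$.
The flow of the vector field $(\rho \circ H)\,\partial_t$ moves only the points
where $\rho \circ H > 0$, and it never carries them out of that set.
So its time-one map lifts to $H^*E$ by means of a single chart.
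We apply these lifts one after another, returning to each chart infinitely
often. A point that starts at $t = 0$ must then pass $t = 1$ after finitely many
steps, and from then on its image in $E$ stays fixed. This eventual image
defines the isomorphism.

The remaining steps are elementary, and we include them in full. The outcome is
\cite[Theorem~5.10]{CW}, with the same diffeologies on $EG$ and $BG$ and with no
additional hypotheses.

\begin{intromain}
Let $G$ be a diffeological group. Then $EG \to BG$ is a $D$-numerable principal
$G$-bundle, and for every diffeological space $B$ the rule $[f] \mapsto f^*EG$
is a bijection $[B,BG] \to \Prin_G^D(B)$, natural in $B$.
\end{intromain}

No result of~\cite{CW} is used. Beyond the definitions, we need only the
existence, uniqueness and smooth dependence on parameters of solutions of a
scalar ordinary differential equation.

\smallskip

\textbf{Relationship to other work}:
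The closest work is~\cite{CW}. Theorem~\ref{thm:homotopy} below takes the place
of Propositions~4.12 and~4.13 and the whole appendix of that paper, together
with their appeals to Boman's theorem, to a gluing lemma for trivializations,
and to the computation of the $D$-topology of $B \times \R$.
Magnot and Watts~\cite{MW} independently classified bundles over Hausdorff,
second-countable, smoothly paracompact bases, using a different diffeology on
$BG$; their argument also goes through strips.
Magnot~\cite{Ma1,Ma2} has recently proved classification theorems for spherical
versions of Milnor's construction, and refers back to \cite[Section~4]{CW} for
homotopy invariance.

Two classical ideas lie behind our proof of Theorem~\ref{thm:homotopy}.
One is to compose bundle maps that are each supported in one chart, as
in~\cite[\S11]{St} and~\cite[Section~4.9]{Hu}.
The other is to prove homotopy invariance over manifolds by integrating a lift of
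$\partial_t$, as in~\cite{Eb,Fr}. The latter cannot be used as it stands, since
there is no general existence theorem for differential equations with values in
a diffeological group. Here all integration takes place in $\R$.
The contribution of this paper is the combination of the two ideas into an
iteration that stabilizes locally, which we have not found in the literature.

The rest follows known lines. Proposition~\ref{prop:countable} is a smooth form
of countability results of Milnor~\cite[Lemma~5.9]{MS} and Dold~\cite{Do}.
We prove it with partial sums and the familiar telescoping product
(see~\cite[Theorem~2.13]{Ru}), and it does the work of Lemmas~4.2 and~4.3 and
most of Theorem~5.3 of~\cite{CW}.
The classifying map and the even--odd homotopy in Section~\ref{se:classify} are
the classical ones \cite[Section~4.12]{Hu}, adapted to the smooth setting
in~\cite{MW,CW}; only their presentation is streamlined here.

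\smallskip

\textbf{Organization}:
Section~\ref{se:background} fixes terminology.
Section~\ref{se:numerable} characterizes $D$-numerable bundles and proves
homotopy invariance. Section~\ref{se:classify} treats $EG \to BG$ and completes
the classification.

\smallskip

\textbf{Conventions}:
We write $\N = \{0,1,2,\ldots\}$, and $G$ is a diffeological group with identity
$e$. We fix a smooth function $\lambda : \R \to [0,1]$ with
$\lambda^{-1}(0) = (-\infty,0]$ and $\lambda(t) = 1$ for $t \geq 1$.
We put $\kappa(t) := \lambda(3t-1)$, so that $\kappa(t) = 0$ for $t \leq 1/3$ and
$\kappa(t) = 1$ for $t \geq 2/3$.

\section{Background on diffeological spaces and bundles}
\label{se:background}

\subsection{Diffeological spaces}

We use the basic vocabulary of~\cite{IZ}. Subsets, products and quotients carry
their usual diffeologies. Topological terms refer to the $D$-topology, in which
a set is open when its preimage under every plot is open.
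The following two facts are immediate on testing with plots.
\begin{enumerate}
\item[(D1)] Smooth maps are continuous, and a map is smooth if its restrictions
to the members of an open cover are smooth. In particular, a locally finite sum
of smooth functions is smooth.
\item[(D2)] If $q : X \to X'$ is a quotient map, $A \subseteq X'$, and $Z$ is any
diffeological space, then a map out of $A \times Z$ is smooth if its composite
with $q \times 1 : q^{-1}(A) \times Z \to A \times Z$ is smooth.
\end{enumerate}

A \dfn{smooth homotopy} from $f_0$ to $f_1$ is a smooth map
$H : X \times \R \to Y$ with $H(-,0) = f_0$ and $H(-,1) = f_1$.
Homotopies can be concatenated after reparametrizing by $\kappa$, and $[X,Y]$
denotes the set of smooth homotopy classes.
A \dfn{$G$-space} is a diffeological space with a smooth right $G$-action.
A \dfn{$G$-map} is a smooth equivariant map, and a \dfn{$G$-homotopy} is a smooth
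homotopy through $G$-maps.

\subsection{Principal bundles}

\begin{de}
Let $E$ be a $G$-space and $p : E \to B$ a smooth $G$-invariant map.
A \dfn{chart} over an open set $U \subseteq B$ consists of a smooth section
$s : U \to E$ of $p$ and a $G$-map $\gamma : p^{-1}(U) \to G$ such that
\[
  x = s(p(x)) \cdot \gamma(x) \qquad \text{for all } x \in p^{-1}(U).
\]
If such a chart exists, $p$ is \dfn{trivial over $U$}. If such sets $U$ cover
$B$, then $p$ is a \dfn{locally trivial principal $G$-bundle}.
\end{de}

A chart amounts to an equivariant diffeomorphism
$(p,\gamma) : p^{-1}(U) \to U \times G$ over $U$, with inverse
$(b,g) \mapsto s(b) \cdot g$. An isomorphism of bundles over $B$ is an
equivariant diffeomorphism over $B$.
The pullback along a smooth map $f : B' \to B$ is
$f^*E := \{(b,x) \in B' \times E \mid f(b) = p(x)\}$, and a chart over $U$
pulls back to a chart over $f^{-1}(U)$.

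\begin{lem}\label{lem:pullback}
Let $p' : E' \to B'$ and $p : E \to B$ be locally trivial principal $G$-bundles.
\begin{enumerate}
\item Each $G$-map $h : E' \to E$ \dfn{covers} a unique smooth map
$f : B' \to B$, meaning that $p \circ h = f \circ p'$.
\item Given a smooth map $f : B' \to B$, we have $E' \cong f^*E$ if and only if
some $G$-map $E' \to E$ covers $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fibers of $p'$ are the $G$-orbits, so there is a unique such function
$f$. It is smooth because it equals $p \circ h \circ s'$ on the domain of any
chart $(s',\gamma')$ of $p'$.

(2) The projection $f^*E \to E$ covers $f$, which gives one direction.
If $h$ covers $f$, then $(p',h) : E' \to f^*E$ is a $G$-map over $B'$.
Over an open set where both bundles are trivial, it has the form
$(b,g) \mapsto (b,c(b)g)$ with $c$ smooth, so it has the smooth inverse
$(b,g) \mapsto (b,c(b)^{-1}g)$.
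\end{proof}

\section{$D$-numerable bundles and homotopy invariance}
\label{se:numerable}

\subsection{Partitions of unity}

A \dfn{smooth partition of unity} on $B$ is a family of smooth functions
$\rho_i : B \to [0,1]$ with sum $1$ whose supports
$\supp(\rho_i) := \overline{\{\rho_i > 0\}}$ form a locally finite family.

\begin{de}
A locally trivial principal $G$-bundle $p : E \to B$ is \dfn{$D$-numerable} if
there are a smooth partition of unity $\{\rho_i\}_{i \in I}$ on $B$ and open sets
$U_i \supseteq \supp(\rho_i)$ such that $p$ is trivial over each $U_i$.
We write $\Prin_G^D(B)$ for the set of isomorphism classes of these bundles.
\end{de}

This is the notion used in~\cite{CW}. Pullbacks of $D$-numerable bundles are
$D$-numerable, as one sees from the functions $\rho_i \circ f$ and the sets
$f^{-1}(U_i)$.

\begin{prop}\label{prop:countable}
For a locally trivial principal $G$-bundle $p : E \to B$, the following are
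equivalent:
\begin{enumerate}
\item $p$ is $D$-numerable;
\item there is a countable family of smooth functions $w : B \to [0,\infty)$,
with no common zero, such that $p$ is trivial over each set $\{w > 0\}$;
\item $p$ is $D$-numerable by means of a partition of unity indexed by $\N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2). Order $I$ totally and put $a_i := \sum_{j < i} \rho_j$.
At each point of $B$, the open intervals $(a_i,\, a_i + \rho_i)$ are pairwise
disjoint, and at least one is non-empty. For $q \in \Q$, consider the locally
finite sum
\[
  w_q := \sum_{i \in I} \lambda(q - a_i)\,\lambda(a_i + \rho_i - q).
\]
The set $\{w_q > 0\}$ is the disjoint union over $i$ of the open sets
$\{a_i < q < a_i + \rho_i\} \subseteq U_i$, so by (D1) the charts over these sets
combine into one chart. Since a non-empty open interval contains a rational
number, the $w_q$ have no common zero.

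(2) $\Rightarrow$ (3). List the functions as a sequence $w_0, w_1, \ldots$ in
which each occurs infinitely often, and put
\[
  u_n := \lambda(n w_n - 1), \qquad \rho_n := u_n \prod_{k < n} (1 - u_k).
\]
Then $\supp(\rho_n) \subseteq \{n w_n \geq 1\} \subseteq \{w_n > 0\}$.
Because of the repetitions, the open sets $\{N w_N > 2\}$, $N \in \N$, cover $B$.
On the $N$th of them $u_N = 1$, so there $\rho_n = 0$ for all $n > N$, and
$\sum_{n \leq N} \rho_n = 1 - \prod_{n \leq N} (1 - u_n) = 1$.
Hence $\{\rho_n\}$ is a smooth partition of unity.

(3) $\Rightarrow$ (1) is trivial.
\end{proof}

\subsection{Homotopy invariance}

The next lemma contains all of the analysis that we need.

\begin{lem}\label{lem:flow}
Let $B$ be a diffeological space and $v : B \times \R \to [0,1]$ a smooth
function. There is a smooth function $\varphi : B \times \R \to \R$ such that:
\begin{enumerate}
\item if $v(b,t) = 0$, then $\varphi(b,t) = t$;
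\item if $v(b,t) > 0$, then $\varphi(b,t) > t$ and $v(b,\varphi(b,t)) > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi(b,t) := y(1)$, where $y$ solves $y' = v(b,y)$ with $y(0) = t$.
The solution exists for all time since $v$ is bounded.
By uniqueness, a solution that meets a zero of $v(b,-)$ is constant, which gives
(1) and (2). For each plot $c : U \to B$, the function $v(c(u),y)$ is smooth on
$U \times \R$ in the ordinary sense. Hence so is $\varphi(c(u),t)$, by smooth
dependence on parameters and initial values. Thus $\varphi$ is smooth.
\end{proof}

\begin{thm}\label{thm:homotopy}
Let $p : E \to Y$ be a $D$-numerable principal $G$-bundle, and let
$f_0, f_1 : B \to Y$ be smoothly homotopic. Then $f_0^*E \cong f_1^*E$.
\end{thm}

\begin{proof}
Let $H$ be a smooth homotopy from $f_0$ to $f_1$. Reparametrizing by $\kappa$,
we may assume that $H(b,t) = f_1(b)$ for $t \geq 1$.
By Proposition~\ref{prop:countable}, there is a countable partition of unity on
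$Y$ with each support contained in the domain of a chart.
List its members in a sequence $\rho_0, \rho_1, \ldots$ in which each occurs
infinitely often, and let $(s_n,\gamma_n)$ be a chart over
$U_n \supseteq \supp(\rho_n)$.
Let $\varphi_n$ be the function that Lemma~\ref{lem:flow} provides for
$\rho_n \circ H$, with the same choice for each occurrence of a given member.

We first lift $\varphi_n$ to $H^*E = \{(b,t,x) \mid H(b,t) = p(x)\}$.
Writing $t' := \varphi_n(b,t)$, define $T_n : H^*E \to H^*E$ by
\[
  T_n(b,t,x) :=
  \begin{cases}
    \big(b,\ t',\ s_n(H(b,t')) \cdot \gamma_n(x)\big), & \text{if $p(x) \in U_n$,} \\
    (b,\ t,\ x), & \text{if $p(x) \notin \supp(\rho_n)$.}
  \end{cases}
\]
The first formula makes sense because, by Lemma~\ref{lem:flow}, either $t' = t$
or $\rho_n(H(b,t')) > 0$, and in both cases $H(b,t') \in U_n$.
In the second case $t' = t$, so the formulas agree where both apply.
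Their domains form an open cover of $H^*E$, so $T_n$ is a $G$-map.
Moreover,
\begin{equation}\label{eq:stationary}
  T_n(b,t,x) = (b,t',x) \qquad \text{whenever } t \geq 1,
\end{equation}
since then $t' \geq t \geq 1$ and so $H(b,t') = H(b,t) = p(x)$.

For $(b,x) \in f_0^*E$, write
\[
  (T_{n-1} \circ \cdots \circ T_0)(b,0,x) = \big(b,\ t_n(b),\ h_n(b,x)\big).
\]
Here $h_n : f_0^*E \to E$ is a $G$-map, and the smooth functions $t_n : B \to \R$
are given by $t_0 = 0$ and $t_{n+1}(b) = \varphi_n(b,t_n(b)) \geq t_n(b)$.

We claim that $t_n(b) \to \infty$ for each $b$.
Otherwise $t_n(b)$ converges to some $t_* \in \R$.
Choose $k$ with $\rho_k(H(b,t_*)) > 0$.
For infinitely many $n$ we have $t_{n+1}(b) = \varphi_k(b,t_n(b))$, and taking
the limit along these $n$ gives $t_* = \varphi_k(b,t_*)$.
This contradicts Lemma~\ref{lem:flow}(2).

It follows that the open sets $B_n := \{t_n > 1\}$ cover $B$.
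Over $B_n$ we have $p(h_n(b,x)) = H(b,t_n(b)) = f_1(b)$, and $h_m = h_n$ for all
$m \geq n$ by~\eqref{eq:stationary}.
So the restrictions of the $h_n$ over the $B_n$ glue to a $G$-map $f_0^*E \to E$
covering $f_1$. By Lemma~\ref{lem:pullback}, $f_0^*E \cong f_1^*E$.
\end{proof}

\section{Classifying $D$-numerable principal bundles}
\label{se:classify}

We recall the spaces of~\cite[Section~5]{CW}.
Let $\Delta^\omega$ be the set of finitely supported sequences $(t_i)_{i \in \N}$
of non-negative reals with sum $1$. A map into $\Delta^\omega$ from an open
subset of a Euclidean space is a plot when its components are smooth and,
locally, all but finitely many of them vanish identically.
The space $EG$ is the quotient of $\Delta^\omega \times G^{\N}$ obtained by
forgetting $g_i$ whenever $t_i = 0$. We write its points as $[t_i,g_i]$.
It is a $G$-space under $[t_i,g_i] \cdot g := [t_i,g_i g]$, and
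$\pi : EG \to BG := EG/G$ is the quotient map.
By (D2), a well-defined map out of $EG$ or $BG$ is smooth if it is given by a
smooth formula on representatives.

\begin{prop}\label{prop:EG-numerable}
The map $\pi : EG \to BG$ is a $D$-numerable principal $G$-bundle.
\end{prop}

\begin{proof}
The coordinates $t_n$ are smooth functions on $BG$ with no common zero.
Over $\{t_n > 0\}$, the formulas
\[
  s_n(\pi[t_i,g_i]) := [t_i,\, g_i g_n^{-1}], \qquad \gamma_n[t_i,g_i] := g_n
\]
define a chart. Now apply Proposition~\ref{prop:countable}.
\end{proof}

\begin{prop}\label{prop:existence}
If $p : E \to B$ is a $D$-numerable principal $G$-bundle, then there is a $G$-map
$E \to EG$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:countable}, there are a smooth partition of unity
$\{\rho_i\}_{i \in \N}$ and charts $(s_i,\gamma_i)$ over open sets
$U_i \supseteq \supp(\rho_i)$. Put
\[
  h(x) := [\rho_i(p(x)),\, \gamma_i(x)].
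\]
This is well-defined and equivariant, since the entry $\gamma_i(x)$ is forgotten
wherever it is undefined.
Given $b \in B$, let $J$ be the finite set of those $i$ with
$b \in \supp(\rho_i)$. By local finiteness,
$W := \bigcap_{i \in J} U_i \setminus \bigcup_{i \notin J} \supp(\rho_i)$ is an
open neighbourhood of $b$.
On $p^{-1}(W)$, the map $h$ lifts smoothly to $\Delta^\omega \times G^{\N}$: take
the $i$th group entry to be $\gamma_i(x)$ for $i \in J$ and $e$ for $i \notin J$.
So $h$ is smooth.
\end{proof}

\begin{prop}\label{prop:uniqueness}
For any $G$-space $E$, any two $G$-maps $h_0, h_1 : E \to EG$ are $G$-homotopic.
\end{prop}

\begin{proof}
View a point of $EG$ as a list of pairs $(t_0,g_0), (t_1,g_1), \ldots$.
For $n \in \N$ and $a \in [0,1]$, let $S_{n,a} : EG \to EG$ keep the pairs with
$i < n$ and replace each pair with $i \geq n$ by the two consecutive pairs
\[
  (a t_i,\, g_i), \quad ((1-a) t_i,\, g_i).
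\]
This is well-defined, equivariant, and jointly smooth in the point and in $a$.
We have $S_{n,1} = S_{n+1,0}$, since both maps insert a pair of weight zero after
each pair with $i \geq n$.
We may therefore set $S_r := S_{n,\kappa(r-n)}$ for $r \in [n,n+1]$.
As $S_r$ does not depend on $r$ near an integer, $(z,r) \mapsto S_r(z)$ is smooth
on $EG \times (0,\infty)$. Define $K : EG \times \R \to EG$ by
\[
  K(z,\tau) := S_{1/\tau^2}(z) \quad \text{for } \tau \neq 0,
  \qquad K(z,0) := z.
\]
Along a plot of $EG$ there is locally an $N$ such that $t_i = 0$ for all
$i \geq N$, and $S_r$ fixes such points when $r \geq N$.
So $K$ is smooth at $\tau = 0$ as well.
It is a $G$-homotopy from the identity to $S_{0,1}$, and $S_{0,1}$ is
$G$-homotopic to $S_{0,0}$ through the maps $S_{0,a}$.

It thus suffices to connect $S_{0,0} \circ h_0$ to $S_{0,1} \circ h_1$.
Write $h_0(x) = [t_i',g_i']$ and $h_1(x) = [t_i,g_i]$, and send $(x,\tau)$ to the
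interleaved list
\[
  (a t_0,\, g_0),\ \ ((1-a) t_0',\, g_0'),\ \
  (a t_1,\, g_1),\ \ ((1-a) t_1',\, g_1'),\ \ \ldots,
  \qquad \text{where } a := \kappa(\tau).
\]
Interleaving is a smooth equivariant map $EG \times EG \times \R \to EG$ by (D2),
so this is the required $G$-homotopy.
\end{proof}

We can now assemble the classification.

\begin{thm}\label{thm:main}
Let $G$ be a diffeological group. Then $EG \to BG$ is a $D$-numerable principal
$G$-bundle, and for every diffeological space $B$ the rule $[f] \mapsto f^*EG$
is a bijection $[B,BG] \to \Prin_G^D(B)$, natural in $B$.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{prop:EG-numerable}.
Hence each $f^*EG$ is $D$-numerable, and by Theorem~\ref{thm:homotopy} its
isomorphism class depends only on $[f]$.
The rule is natural because $(f \circ k)^*EG \cong k^*(f^*EG)$ for every smooth
$k : B' \to B$.

If $E \to B$ is $D$-numerable, Proposition~\ref{prop:existence} gives a $G$-map
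$E \to EG$. By Lemma~\ref{lem:pullback}, it covers a smooth map $f : B \to BG$,
and $E \cong f^*EG$. So the rule is surjective.

Suppose that $f_0^*EG$ and $f_1^*EG$ are both isomorphic to $E$.
Then there are $G$-maps $h_0, h_1 : E \to EG$ covering $f_0$ and $f_1$, and
Proposition~\ref{prop:uniqueness} gives a $G$-homotopy $E \times \R \to EG$
between them. By Lemma~\ref{lem:pullback}(1), applied to the bundle
$E \times \R \to B \times \R$, this covers a smooth map $B \times \R \to BG$,
which is a homotopy from $f_0$ to $f_1$. So the rule is injective.
\end{proof}

\begin{thebibliography}{Ma2}

\bibitem[CW]{CW}
J.~D. Christensen and E.~Wu,
\emph{Smooth classifying spaces},
Israel J. Math. \textbf{241} (2021), 911--954; arXiv:1709.10517.
Numbering refers to the version of December 27, 2020.

\bibitem[Do]{Do}
A.~Dold,
\emph{Partitions of unity in the theory of fibrations},
Ann. of Math. (2) \textbf{78} (1963), 223--255.

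\bibitem[Eb]{Eb}
J.~Ebert,
\emph{Homotopieinvarianz von Vektorb\"undeln mittels Fl\"ussen},
course note, Universit\"at M\"unster, 2012/13.

\bibitem[Fr]{Fr}
D.~S. Freed,
\emph{Lecture 2: Homotopy invariance},
notes for the course M392C, 2015.

\bibitem[Hu]{Hu}
D.~Husemoller,
\emph{Fibre bundles}, 3rd ed.,
Graduate Texts in Mathematics 20, Springer, 1994.

\bibitem[IZ]{IZ}
P.~Iglesias-Zemmour,
\emph{Diffeology},
Mathematical Surveys and Monographs 185, Amer. Math. Soc., 2013.

\bibitem[Ma1]{Ma1}
J.-P. Magnot,
\emph{On spherical Milnor classifying spaces I: differential geometry},
arXiv:2605.16369.

\bibitem[Ma2]{Ma2}
J.-P. Magnot,
\emph{Spherical Milnor spaces II: projective quotients and higher topological
structures}, arXiv:2605.16370.

\bibitem[MW]{MW}
J.-P. Magnot and J.~Watts,
\emph{The diffeology of Milnor's classifying space},
Topology Appl. \textbf{232} (2017), 189--213; arXiv:1606.06680.

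\bibitem[Mi]{Mi}
J.~Milnor,
\emph{Construction of universal bundles, II},
Ann. of Math. (2) \textbf{63} (1956), 430--436.

\bibitem[MS]{MS}
J.~Milnor and J.~Stasheff,
\emph{Characteristic classes},
Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[Ru]{Ru}
W.~Rudin,
\emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem[St]{St}
N.~Steenrod,
\emph{The topology of fibre bundles}, Princeton University Press, 1951.

\end{thebibliography}

\end{document}
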